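\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Patterson--Walker metrics and Ricci-flat manifolds]{Patterson--Walker metrics and the topology of Ricci-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patterson--Walker metrics are split-signature metrics on cotangent bundles, built from affine connections. We adapt them to principal torus bundles and show that in indefinite signature the Ricci-flat equation has no stable topological obstructions: the product of any closed $n$-manifold with a torus of dimension at least $15n$ carries a geodesically complete Ricci-flat metric with generic holonomy. In each signature $(p,q)$ with $p,q\geq 20$, every finitely presented group is the fundamental group of a closed manifold with such a metric. For the original construction no stabilization is needed. Every closed manifold of dimension at least three has a complete, torsion-free, volume-preserving Ricci-flat connection, and so its cotangent bundle has a complete Ricci-flat Patterson--Walker metric.
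\end{abstract}

\maketitle

\section{Introduction}

A torsion-free affine connection $D$ on a manifold $M$ splits the tangent bundle of $T^*M$ into a horizontal and a vertical part, which are dual to each other. Patterson and Walker \cite{pw} used this duality to define a metric of split signature on $T^*M$. Its Ricci tensor is twice the pull-back of the symmetrized Ricci tensor of $D$. Hammerl, Sagerschnig, \v{S}ilhan, Taghavi-Chabert and \v{Z}\'adn\'ik \cite{hsstz} characterized the resulting conformal structures and determined their Einstein metrics and their symmetries in terms of data on $M$. In particular, Ricci-flat connections give Ricci-flat metrics, and Killing $1$-forms of $D$ give vertical Killing fields \cite[Theorems 2 and 4]{hsstz}.

These results do not say which manifolds carry such metrics. More generally, one would like to know what the Ricci-flat equation imposes on the topology of a closed pseudo-Riemannian manifold. In Riemannian signature it imposes a great deal. For instance, the fundamental group must be virtually abelian \cite{cg}. The standard compact examples come from special holonomy, and whether the holonomy can be the full special orthogonal group is a classical question, see \cite{besse}.

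We show that the situation is very different when there are many directions of both signs. All manifolds below are smooth and connected, and \emph{complete} means geodesically complete. The main result is proved in sections~\ref{sec-torus}--\ref{sec-hol}.

\begin{thm}\label{thm-main}
Let $P$ be a principal $T^k$-bundle over a closed manifold $M$ of dimension $n\geq1$. If $p+q=\dim P$ and $p,q\geq 8n$, then $P$ carries a metric of signature $(p,q)$ with the following properties:
\begin{enumerate}[(a)]
\item it is Ricci-flat;
\item it is complete;
\item its restricted holonomy group is $\SO_0(p,q)$.
\end{enumerate}
In particular, $M\times T^k$ carries such a metric whenever $k\geq 15n$.
\end{thm}

There is no hypothesis on $M$ or on the Chern classes of $P$. By (c), the metrics are not locally products, and they have no parallel spinors or parallel isotropic distributions. Since the bundle is arbitrary, the torus need not contribute to the fundamental group.

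\begin{thm}\label{thm-group}
Let $\Gamma$ be a finitely presented group and let $p,q\geq20$. Then infinitely many homotopy types of closed manifolds with fundamental group $\Gamma$ contain a manifold with a metric of signature $(p,q)$ satisfying \textup{(a)--(c)}.
\end{thm}

For trivial $\Gamma$ this gives closed simply connected Ricci-flat manifolds with generic holonomy, with unbounded second Betti number in a fixed dimension.

In section~\ref{sec-conn} we return to the Patterson--Walker metrics themselves. Here the existence problem can be solved without adding any dimensions. As in \cite{hsstz}, a torsion-free connection is called \emph{special} if it preserves a volume form (a volume density, if $M$ is not orientable).

\begin{thm}\label{thm-conn}
Let $M$ be a closed manifold of dimension $n\geq3$.
\begin{enumerate}[(a)]
\item $M$ admits a complete, special, Ricci-flat affine connection.
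\item $T^*M$ admits a complete Ricci-flat Patterson--Walker metric.
\end{enumerate}
\end{thm}

The bound on $n$ in (a) is sharp. A Ricci-flat connection on a closed surface is flat, so the Euler characteristic must vanish \cite{milnor}.

The closest earlier constructions of closed Ricci-flat manifolds in indefinite signature are Petean's metrics on complex tori and Kodaira surfaces \cite{petean}, compact pp-waves \cite{ls}, and left-invariant metrics on nilmanifolds \cite{cr}. For affine connections, the local problem of prescribing the Ricci tensor was studied by Gasqui \cite{gasqui}, see also \cite{deturck}. We know of no earlier existence theorem, for either problem, that allows an arbitrary closed manifold or fundamental group.

Theorem~\ref{thm-main} rests on the fact that covectors pulled back from the base of a Patterson--Walker metric are null. We build invariant metrics on torus bundles which have this property and whose Ricci tensor is a pull-back. That tensor is then cancelled by varying a flat metric along further torus directions. The cancelling term is familiar from plane waves in Rosen coordinates and from Kaluza--Klein reduction; see \cite{akm} for its use over a one-dimensional base. We show that in indefinite signature it can be prescribed by linear algebra. Theorem~\ref{thm-conn} uses the rapid oscillations of Nash \cite{nash}, whose averaged effect on the Ricci tensor resembles the back-reaction of high-frequency gravitational waves \cite{burnett}. It starts from the metrics of negative Ricci curvature of Gao--Yau and Lohkamp \cite{gy,lohkamp}.

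\section{Patterson--Walker metrics on torus bundles}\label{sec-torus}

In canonical coordinates on the cotangent bundle, the Patterson--Walker metric of a connection with Christoffel symbols $\Gamma^C_{AB}$ is
\begin{equation}\label{eq-pw}
g=2\,\dd x^A\odot\dd p_A-2\,\Gamma^C_{AB}\,p_C\,\dd x^A\odot\dd x^B .
\end{equation}
Suppose that a $d$-manifold $N$ has a global frame $X_a$, with dual coframe $\alpha^a$. The $\alpha^a$ are Killing forms for the Cartan--Schouten connection $D_{X_a}X_b=\frac12[X_a,X_b]$. If covectors are written as $\theta_a\alpha^a$, then \eqref{eq-pw} becomes $2\,\dd\theta_a\odot\alpha^a$. This metric descends to $N\times T^d$, and it is the model for the following definition.

\subsection{Definition and completeness}
Let $\pi:P\to N$ be a principal $T^r$-bundle, $\dim N=d$, and let $\ft$ be the Lie algebra of $T^r$.

\begin{defn}
A pseudo-Riemannian metric on $P$ is of \emph{Patterson--Walker type} over $N$ if it is $T^r$-invariant and $\pi^*T^*N\subset T^*P$ is totally isotropic.
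\end{defn}

We shall specify such a metric $g$ by four pieces of data:
\begin{enumerate}[(i)]
\item a principal connection, with horizontal distribution $H$;
\item a splitting $N\times\ft=V\oplus S$ into vector subbundles;
\item a bundle isomorphism $\iota:T^*N\to V$;
\item a non-degenerate fibre metric $\eta$ on $S$.
\end{enumerate}
We declare $H$ and $V$ to be isotropic and set $g(X,\iota\alpha)=\alpha(\pi_*X)$ for $X\in H$. The bundle $S$ is orthogonal to $H\oplus V$ and carries the metric $\eta$. Then $\iota\alpha$ is the metric dual of $\pi^*\alpha$, and $V^\perp=V\oplus S$ is the vertical bundle. The signature of $g$ is $(d,d)$ plus the signature of $\eta$.

\begin{prop}\label{prop-complete}
If $N$ is closed, every metric of Patterson--Walker type over $N$ is complete.
\end{prop}

\begin{proof}
Choose a local trivialization, with coordinates $x^a$ on $N$, dual momenta $\xi_a$, and fibre momentum $\mu\in\ft^*$. By isotropy the geodesic Hamiltonian has no term quadratic in $\xi$. By invariance it has the form
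\[
X_\mu^a(x)\,\xi_a+\tfrac12h_x(\mu,\mu).
\]
The vector field $X_\mu$ is globally defined on $N$: it is the projection of the metric dual of any covector whose restriction to $\ft$ is $\mu$. Along a geodesic $\mu$ is constant, so the projected curve is an integral curve of $X_\mu$ and extends to all of $\rr$. Along this curve $\xi$ solves an inhomogeneous linear equation, and the fibre coordinates are found by integration. Hence the geodesic extends past every finite time.
\end{proof}

\subsection{The Ricci tensor}
The curvature calculations in this section and the next are local. They apply equally with $\rr^r$ in place of $T^r$.

Let $E_i$ be a local frame with constant Gram matrix on any pseudo-Riemannian manifold, and let $E^i$ be the metrically dual frame. For a constant linear combination $X$ of the $E_i$, define an endomorphism field by $\ad_XE_i=[X,E_i]$, and put $\tau(X)=\tr\ad_X$. The Koszul formula gives
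\begin{gather*}
\nabla_XX=\sum_ig([E_i,X],X)E^i,\qquad \dv X=-\tau(X),\\
\nabla X=-\tfrac12(\ad_X+\ad_X^*)+\tfrac12J_X,
\end{gather*}
where $g(J_XE_i,E_j)=g([E_j,E_i],X)$. Insert this into the standard identity $\Ric(X,X)=\dv(\nabla_XX)-X(\dv X)-\tr\big((\nabla X)^2\big)$ and polarize. The result is
\begin{equation}\label{eq-ric}
\begin{aligned}
2\Ric(X,Y)={}&\sum_i\big(E^i-\tau(E^i)\big)\big(g([E_i,X],Y)+g([E_i,Y],X)\big)\\
&+X\tau(Y)+Y\tau(X)-\tr(\ad_X\ad_Y)\\
&-\sum_ig([X,E_i],[Y,E^i])\\
&+\frac12\sum_{i,j}g([E_i,E_j],X)\,g([E^i,E^j],Y).
\end{aligned}
\end{equation}

Now let $g$ be given by data (i)--(iv). An \emph{adapted frame} consists of the horizontal lifts $e_a$ of a local frame of $N$, the images $v^a$ under $\iota$ of the dual coframe, and an orthonormal frame of $S$. Metric duality interchanges $e_a$ and $v^a$. Invariant vertical vector fields are the same as functions $Y:N\to\ft$. They commute with each other, and $[X,Y]$ is the derivative $(\pi_*X)Y$ for every invariant field $X$. The Koszul formula therefore gives
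\begin{equation}\label{eq-dV}
2g(\nabla_Xv^b,Y)=g([X,v^b],Y)
\end{equation}
for frame fields $X,Y$ with $Y$ vertical. In particular, $V$ is parallel if it is a constant subspace of $\ft$.

\begin{lem}\label{lem-ric}
For members $X,Y$ of an adapted frame, with $Y$ vertical,
\begin{equation}\label{eq-vert}
\begin{aligned}
2\Ric(X,Y)=\sum_b\Big\{&\big(e_b-\tau(e_b)\big)\,g([v^b,X],Y)-g([X,v^b],[Y,e_b])\\
&-\sum_cg([e_b,v^c],X)\,g([e_c,v^b],Y)\Big\}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The endomorphism $\ad_Y$ has vertical image and kills vertical vectors, while $\ad_X$ preserves the vertical bundle. Thus $\tau(Y)=0$ and $\tr(\ad_X\ad_Y)=0$. All structure functions are invariant, so vertical fields annihilate them. The second line of \eqref{eq-ric} therefore vanishes. In the first line only $E^i=e_b$, $E_i=v^b$ contributes, and $[v^b,Y]=0$.

A non-zero bracket must involve some $e_b$. In the third line this forces $E^i=e_b$. In the fourth it forces $\{E_i,E_j\}=\{e_b,v^c\}$, with dual pair $\{v^b,e_c\}$. These are the terms in \eqref{eq-vert}.
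\end{proof}

If $V$ is constant, then $N$ is parallelizable. The next criterion allows $V$ to vary, and this is how we shall treat manifolds with non-trivial characteristic classes.

\begin{prop}\label{prop-pullback}
Let $N\to M$ be a principal $T^m$-bundle, $m\geq0$. Suppose that the data of $g$ satisfy the following conditions:
\begin{enumerate}[(a)]
\item $V$, $S$ and $\eta$ are pulled back from $M$, and $\iota$ takes $T^m$-invariant $1$-forms to $T^m$-invariant functions;
\item there is a fixed subspace $\ft'\subset\ft$, contained in every fibre of $V$, which contains $\iota\alpha$ for every covector $\alpha$ pulled back from $M$.
\end{enumerate}
Then $\Ric(g)=\pi^*\rho$ for a symmetric tensor $\rho$ on $N$. In particular, taking $m=0$, this holds whenever $V$ is constant.
\end{prop}

\begin{proof}
Choose a local $T^m$-invariant frame of $N$ whose first $m$ members are fundamental fields of $T^m$, and an orthonormal frame of $S$ pulled back from $M$. We show that each summand of \eqref{eq-vert} vanishes.

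Let $b>m$. Then $v^b$ takes values in $\ft'$, and so do its derivatives. Hence $[X,v^b]$ and $[e_c,v^b]$ lie in $V$ and are orthogonal to all vertical vectors. Each of the three terms is zero.

Let $b\leq m$. By (a), $e_b$ commutes with all vertical frame fields, so the second and third terms vanish. The brackets $[e_b,e_c]$ are vertical, so $\tau(e_b)=0$. Finally, $g([v^b,X],Y)$ is the $\eta$-product of the $S$-components of $-(\pi_*X)v^b$ and $Y$. This is a function on $M$, and $e_b$ annihilates it.

Thus $\Ric(g)$ is invariant and vanishes on vertical vectors.
\end{proof}

\section{Einstein metrics}\label{sec-einstein}

\subsection{Cancelling the Ricci tensor}
Let $P\to N$ be a principal bundle with group $T^{r_0}\times T^{r_1}$ and Lie algebra $\ft_0\oplus\ft_1$. Let $g_0$ be a metric on $P_0=P/T^{r_1}$ given by data (i)--(iv). Choose a connection form $\theta_1$ on the $T^{r_1}$-bundle $P/T^{r_0}\to N$, and a map $\eta_1:N\to S^2\ft_1^*$ with constant non-zero determinant. Suppressing pull-backs, we put
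\begin{equation}\label{eq-sum}
g=g_0+\eta_1(\theta_1,\theta_1).
\end{equation}
This is a metric of Patterson--Walker type on $P$, with $\ft_1$ added to $S$.

\begin{lem}\label{lem-sum}
The metric \eqref{eq-sum} satisfies $\Ric(g)=\Ric(g_0)-\frac14\tr\big((\eta_1^{-1}\dd\eta_1)^2\big)$.
\end{lem}

\begin{proof}
Lift an adapted frame of $g_0$ to $P$, and complete it by an $\eta_1$-orthonormal frame $t_j$ of $N\times\ft_1$. The only new structure functions are $g([e_a,e_b],t_j)$ and $g([e_a,t_i],t_j)$. For a constant combination $X$ of the $e_a$, let $\Omega$ be the restriction of $\ad_X$ to $\ft_1$. Differentiating the constants $\eta_1(t_i,t_j)$ gives
\[
\Omega+\Omega^*=-\eta_1^{-1}X\eta_1 .
\]
Since the determinant is constant, $\tr\Omega=0$ and $\tau$ is unchanged.

All brackets with $v^b$ lie in $\ft_0$. Hence the right-hand side of \eqref{eq-vert} is zero if $Y=t_j$, and it is unchanged if both arguments belong to the old frame. For $X=Y$ horizontal, only two terms of \eqref{eq-ric} change. The trace $\tr(\ad_X^2)$ gains $\tr\Omega^2$, and $\sum_ig([X,E_i],[X,E^i])$ gains $\tr\Omega^*\Omega$. The new components of $[X,e_b]$ do not enter the latter sum, since they are paired with $[X,v^b]\in\ft_0$. So $\Ric(X,X)$ changes by $-\frac14\tr\big((\Omega+\Omega^*)^2\big)$.
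\end{proof}

\begin{prop}\label{prop-cancel}
Suppose that $\Ric(g_0)$ is the pull-back of a tensor $\rho$ on $N$. Let $u:N\to\rr^\ell$ be a smooth map which is an immersion near $\supp\rho$, and let $r_1=p_1+q_1$ with $p_1\geq\ell$ and $q_1\geq\ell+1$. Then there is a map $\eta_1$ of signature $(p_1,q_1)$ for which \eqref{eq-sum} is Ricci-flat. Outside $\supp u$ it is equal to any prescribed constant form of this signature.
\end{prop}

\begin{proof}
After splitting off a constant orthogonal summand we may assume that $(p_1,q_1)=(\ell,\ell+1)$. Use linear coordinates $(t,y^j,z_j)$, $1\leq j\leq\ell$, on $\ft_1$. For a symmetric matrix of functions $a_{ij}$ on $N$, set
\begin{equation}\label{eq-screen}
\eta_1=-\dd t^2+2\,\dd z_j\odot\sigma^j+a_{ij}\,\sigma^i\odot\sigma^j,\qquad\sigma^j=\dd y^j+u^j\dd t .
\end{equation}
This form has constant determinant and signature $(\ell,\ell+1)$. Put $\omega_j=\dd z_j+a_{ij}\sigma^i$. For the inverse of $\eta_1$, the covector $\dd t$ is orthogonal to all $\sigma^j$ and $\omega_j$, and
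\[
\langle\dd t,\dd t\rangle=-1,\qquad\langle\sigma^i,\sigma^j\rangle=0,\qquad\langle\omega_i,\omega_j\rangle=a_{ij}.
\]
The derivative of $\eta_1$ along $X\in TN$ is
\[
X\eta_1=2(Xu^j)\,\dd t\odot\omega_j+(Xa_{ij})\,\sigma^i\odot\sigma^j .
\]
The second summand is null and orthogonal to the first. Taking the squared norm, we obtain
\[
\tr\big((\eta_1^{-1}X\eta_1)^2\big)=-2\,a_{ij}(Xu^i)(Xu^j).
\]
By Lemma~\ref{lem-sum}, the Ricci-flat equation is
\[
a_{ij}\,\dd u^i\odot\dd u^j=-2\rho .
\]
No derivatives of $a$ occur. Near $\supp\rho$ the map $\dd u$ has a smooth left inverse. Pulling $-2\rho$ back by it and extending by zero gives a smooth solution, with $\supp a\subset\supp\rho\subset\supp u$. Outside $\supp u$ the form \eqref{eq-screen} is constant, and its value is arranged by the choice of coordinates on $\ft_1$.
\end{proof}

\subsection{Arbitrary base manifolds}
From now until the end of section~\ref{sec-hol} we use the following assumption.
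\begin{quote}
$(*)$ $P\to M$ is a principal $T^k$-bundle over a closed $n$-manifold, $n\geq1$; the bundle $TM$ is isomorphic to a subbundle of $M\times\rr^m$ with $m>n$; and $p+q=n+k$ with $p,q\geq4m$.
\end{quote}
By Whitney's immersion theorem, $TM$ always embeds in $M\times\rr^{2n}$.

\begin{prop}\label{prop-exist}
Under assumption $(*)$, $P$ carries a complete Ricci-flat metric of signature $(p,q)$.
\end{prop}

\begin{proof}
Write $T^k=T^m\times T^{2m}\times T^{r_1}$, where $r_1=k-3m$, and consider the tower
\[
P\longrightarrow P_0=P/T^{r_1}\longrightarrow N=P_0/T^{2m}\longrightarrow M .
\]
Thus $d=\dim N=n+m$. A principal connection on $P\to M$ supplies connections on $N\to M$ and $P_0\to N$, as well as a form $\theta_1$.

Let $W\subset M\times\rr^m$ be a subbundle with a fixed isomorphism $W\cong TM$, and let $\nu$ be its Euclidean orthogonal complement. We use the same letters for pull-backs to $N$. The connection gives
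\[
TN=TM\oplus\rr^m=(TM\oplus\nu)\oplus W .
\]
The first summand on the right is trivialized by $TM\oplus\nu\cong W\oplus\nu=\rr^m$. Identifying $\rr^m$ and $W$ with their duals, we get an embedding
\[
\iota:T^*N=(TM\oplus\nu)^*\oplus W^*\;\cong\;\rr^m\oplus W\;\subset\;\rr^m\oplus\rr^m=\ft_0 .
\]
Set $V=\rr^m\oplus W$ and $S=0\oplus\nu$, and let $\eta$ be the Euclidean metric on $\nu$. These data define a metric $g_0$ of signature $(2m,n+m)$ on $P_0$.

Condition (a) of Proposition~\ref{prop-pullback} is clear. A covector pulled back from $M$ annihilates $W$, because $W\subset TN$ is tangent to the fibres of $N\to M$. So condition (b) holds with $\ft'=\rr^m\oplus0$. It follows that $\Ric(g_0)$ is pulled back from $N$.

The bundle $TN$ embeds in the trivial bundle of rank $2m>d$. By Hirsch's theorem \cite{hirsch}, such a bundle embedding in positive codimension implies the existence of an immersion $u:N\to\rr^{2m}$. Since
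\[
p-2m\geq2m,\qquad q-n-m\geq3m-n\geq2m+1,
\]
Proposition~\ref{prop-cancel} gives a Ricci-flat metric of signature $(p,q)$ on $P$. It is of Patterson--Walker type over $N$, and hence complete by Proposition~\ref{prop-complete}.
\end{proof}

The final metric need not be invariant under the first factor $T^m$, since $u$ varies along the fibres of $N\to M$.

\section{Holonomy}\label{sec-hol}

The construction leaves enough freedom to control the holonomy. We identify $\mf{so}(p,q)$ with $\Lambda^2\rr^{p,q}$, and begin with a modification of flat space.

\begin{lem}\label{lem-insert}
Let $V\subset\rr^{p,q}$ be totally isotropic of dimension $d\geq3$, where $p,q\geq2d+1$. Let $U$ be an open ball in $\rr^{p,q}/V^\perp$. There is a Ricci-flat metric on $\rr^{p,q}$ such that:
\begin{enumerate}[(a)]
\item it is invariant under translations by $V^\perp$, and covectors pulled back from $\rr^{p,q}/V^\perp$ are null;
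\item it is the standard metric outside the preimage of a compact subset of $U$;
\item at points not lying over $U$, its holonomy algebra contains $v\wedge v^\perp$ for every $v\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rr^{p,q}=V\oplus S\oplus V'$, where $V'$ is isotropic and dual to $V$, and $S=(V\oplus V')^\perp$. Identify the base with $V'=\rr^d$. Choose a frame $X_a$ of $\rr^d$ which is the coordinate frame outside a compact set, and which near $0$ is a left-invariant frame of $\mathrm{SU}(2)\times\rr^{d-3}$ in exponential coordinates. A cut-off produces such a frame, since the two frames may be taken to agree at $0$.

Let $\iota$ send the coframe dual to $X_a$ to the constant basis $v^a$ of $V$ dual to the standard basis of $V'$. Together with the trivial connection, this defines a metric on $V'\oplus V$. By Proposition~\ref{prop-pullback}, its Ricci tensor is the pull-back of a compactly supported tensor $\rho$. Apply Proposition~\ref{prop-cancel} with $\ft_1=S$ and with a compactly supported map $u:\rr^d\to\rr^d$ which is the identity near $\supp\rho$. We get a Ricci-flat metric $g'$ which satisfies (a) and is standard outside the preimage of a ball.

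By \eqref{eq-dV}, $V$ is parallel for $g'$. So the holonomy algebra $\mf h$ of $g'$, taken in the standard region, lies in the stabilizer
\[
\mf p=\big(\mf{gl}(V)\oplus\mf{so}(S)\big)\oplus(V\wedge S)\oplus\Lambda^2V
\]
of $V$. As the $v^c$ are constant, the Koszul formula gives $2g'(\nabla_Ze_b,v^c)=g'([Z,e_b],v^c)$ for every frame field $Z$. Hence the connection induced on the tangent bundle modulo $V^\perp$ is the pull-back of $D_{X_a}X_b=\frac12[X_a,X_b]$. Near $0$ its curvature is $R(X,Y)=-\frac14\ad_{[X,Y]}$. Thus some element of $\mf h$ acts on $V$ by a non-scalar endomorphism.

Let $G\subset\mathrm O(p,q)$ be the stabilizer of $V$, and let $\mf i$ be the span of the subspaces $\Ad(\phi)\mf h$, $\phi\in G$. This is an ideal of $\mf p$. The group $G$ contains the maps $\delta_t$ acting by $t^{-1},1,t$ on $V,S,V'$. So $\mf i$ is compatible with the three-term grading displayed above, and it contains an element of $\mf{gl}(V)\oplus\mf{so}(S)$ with non-scalar first component. Taking brackets with the simple algebra $\mf{sl}(V)$ shows first that $\mf{sl}(V)\subset\mf i$, and then that $V\wedge S$ and $\Lambda^2V$ lie in $\mf i$. Consequently
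\[
v\wedge v^\perp\subset\mf{sl}(V)+V\wedge V^\perp\subset\mf i\qquad\text{for all }v\in V .
\]

Finitely many subspaces $\Ad(\phi_j)\mf h$ span $\mf i$. For each $t>0$, so do the subspaces $\Ad(\delta_t\phi_j)\mf h$. These are the holonomy algebras of the metrics $(\delta_t\phi_j)_*g'$, each of which is Ricci-flat and satisfies (a). For small $t$, these metrics are standard outside the preimages of arbitrarily small balls. Translate the balls to disjoint positions in $U$, and use the standard metric elsewhere. Constant vector fields are parallel over the connected complement of the balls. Hence the holonomy algebra of the resulting metric contains $\mf i$.
\end{proof}

\begin{prop}\label{prop-hol}
The metric in Proposition~\ref{prop-exist} can be chosen to have restricted holonomy group $\SO_0(p,q)$.
\end{prop}

\begin{proof}
We keep the notation of the proof of Proposition~\ref{prop-exist}. We shall apply Lemma~\ref{lem-insert} in two flat regions, after arranging that parallel transport between them does not preserve $V$.

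\emph{Step 1: the choice of data.} Take a coordinate ball $B\subset M$ and a trivialization of $P$ over it. We may assume that over $B$ the connection is trivial and the embedding $TM\to M\times\rr^m$ has constant coefficients. Then $g_0$ has constant coefficients over $B$.

Fix unit vectors $v_0\in0\oplus W$ and $s_0\in0\oplus\nu$ over $B$. Let $K$ be the infinitesimal Euclidean rotation of their plane in $\ft_0$ with $Kv_0=s_0$. Choose disjoint balls $B_0,B_1\subset B$ and a function $f$, compactly supported in $B$, with $f=0$ on $B_0$ and $f=1$ on $B_1$. Replace $(V,S,\iota,\eta)$ by its image under
\[
R=\exp(\eps fK).
\]
This rotation depends only on the point of $M$ and fixes $\ft'$. So Proposition~\ref{prop-pullback} still applies to the new metric $g_0$, which has constant coefficients over $B_0$ and over $B_1$.

\emph{Step 2: parallel transport.} Let $\gamma:[0,1]\to P_0$ be a horizontal lift of a straight segment in $B$ from the centre of $B_0$ to the centre of $B_1$. Use the adapted frame in which the $e_a$ are coordinate fields and the vertical fields are the images under $R$ of constant vectors. Its structure functions, and hence its connection coefficients, are $O(\eps)$. Put $v=Rv_0$ and $s=Rs_0$. By \eqref{eq-dV},
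\[
\nabla_{\dot\gamma}v\equiv\tfrac12\,\eps\,(f\circ\gamma)'\,s\pmod V .
\]
Let $Z$ be the parallel field along $\gamma$ with $Z(0)=v$. Integrating in this frame, we find at $\gamma(1)$ that
\[
Z-v=-\tfrac12\eps s+\eps v'+O(\eps^2),
\]
with $v'\in V$ bounded. Both $Z$ and $v$ are null, so
\begin{equation}\label{eq-transport}
g_0(Z,v)=-\tfrac12g_0(Z-v,Z-v)=-\tfrac18\eps^2+O(\eps^3).
\end{equation}
We fix $\eps>0$ for which this is not zero.

\emph{Step 3: the Ricci-flat metric.} The tensor $\rho$ vanishes over $B_0\cup B_1$. We may therefore cut off the immersion $u$ so that it vanishes over neighbourhoods of the two centres and is unchanged near $\supp\rho$. Proposition~\ref{prop-cancel} gives a Ricci-flat metric $g$ on $P$ with constant coefficients over these neighbourhoods.

Lift $\gamma$ horizontally to $P$. Over $B$ we have $[e_a,e_b]=0$, and brackets with $e_a$ preserve $\ft_0$ and $\ft_1$. By the Koszul formula, the covariant derivatives of the old frame fields along $\gamma$ are the same for $g$ as for $g_0$. So \eqref{eq-transport} holds for $g$ too.

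\emph{Step 4: the holonomy.} Over a ball in $N$ about the projection of $\gamma(i)$, $i=0,1$, the metric $g$ is the quotient of an open subset of $\rr^{p,q}$ by a lattice in $V^\perp$. Inside this ball choose a smaller ball $U_i$ which misses the projection of $\gamma$. We have $d=n+m\geq3$ and $p,q\geq4m>2d$, so we can replace $g$ over $U_i$ by the metric of Lemma~\ref{lem-insert}. The result is Ricci-flat and of Patterson--Walker type over $N$, and hence complete. Parallel transport along $\gamma$ has not changed.

The holonomy algebra at $\gamma(1)$ now contains $v\wedge v^\perp$, which comes from $U_1$. It also contains $Z\wedge Z^\perp$, which comes from $U_0$ by parallel transport. The null vectors $v$ and $Z$ are not orthogonal. So these two subspaces are the components $\mf g_{\pm1}$ of a grading $\mf{so}(p,q)=\mf g_{-1}\oplus\mf g_0\oplus\mf g_1$. Since $[\mf g_{-1},\mf g_1]=\mf g_0$, they generate $\mf{so}(p,q)$.
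\end{proof}

Propositions~\ref{prop-exist} and~\ref{prop-hol} with $m=2n$ prove Theorem~\ref{thm-main}.

\begin{proof}[Proof of Theorem~\ref{thm-group}]
Embed a finite $2$-complex with fundamental group $\Gamma$ in $\rr^5$. The smoothed boundary of a regular neighbourhood is a closed $4$-manifold. Its fundamental group is $\Gamma$, because the complex has codimension at least three. Let $M_j$ be the connected sum of this manifold with $j$ copies of $S^2\times S^2$. It is again a hypersurface in $\rr^5$, so we can take $m=5$.

Put $k=p+q-4$ and let $j\geq k$. Choose classes $c_1,\dots,c_k\in H^2(M_j;\mathbb Z)$ such that $c_i$ takes the value $\delta_{il}$ on the sphere $S^2\times\{\mathrm{pt}\}$ in the $l$-th summand. Let $P_j$ be the principal $T^k$-bundle with these Chern classes. The boundary map $\pi_2(M_j)\to\pi_1(T^k)$ is onto, so $\pi_1(P_j)\cong\Gamma$. The kernel of $H^2(M_j;\rr)\to H^2(P_j;\rr)$ is spanned by the $c_i$, so $b_2(P_j)\geq2j-k$. Propositions~\ref{prop-exist} and~\ref{prop-hol} apply to every $P_j$.
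\end{proof}

\section{Ricci-flat affine connections}\label{sec-conn}

Let $M$ be closed, of dimension $n\geq3$. By \cite{gy,lohkamp}, it carries a Riemannian metric $h$ with negative definite Ricci tensor. In this section $\nabla$ is the Levi-Civita connection of $h$, and indices are abstract indices on $M$. Every torsion-free connection has the form $D=\nabla+A$ with $A^c_{ab}=A^c_{ba}$, and
\begin{equation}\label{eq-affine}
\Ric(D)=\Ric(h)+L(A)+\mc Q(A,A),
\end{equation}
where $\mc Q$ is symmetric bilinear and
\[
L(A)_{ab}=\nabla_cA^c_{ab}-\nabla_aA^c_{cb},\qquad
\mc Q(A,A)_{ab}=A^c_{cd}A^d_{ab}-A^c_{ad}A^d_{bc}.
\]

\subsection{A linear family of complete connections}
Let $\mc H\subset S^2T^*M\otimes TM$ be the bundle of tensors $B$ such that $B^c_{cb}=0$ and $h(B(v,v),v)=0$ for all $v$. Let $\mc A$ be the vector space of smooth tensors of the form
\begin{equation}\label{eq-class}
A(v,v)=B(v,v)+\dd\varphi(v)\,v+|v|^2\grad\psi,
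\end{equation}
where $B$ is a section of $\mc H$ and $\varphi,\psi$ are functions.

\begin{lem}\label{lem-class}
For $A\in\mc A$, the connection $\nabla+A$ is special and complete.
\end{lem}

\begin{proof}
The trace $A^c_{cb}$ is the differential of $\frac{n+1}2\varphi+\psi$. Hence a positive multiple of the Riemannian density is parallel. Along a geodesic we have $\nabla_{\dot\gamma}\dot\gamma=-A(\dot\gamma,\dot\gamma)$, which shows that $e^{\varphi+\psi}|\dot\gamma|$ is constant. So the velocity stays in a compact subset of $TM$.
\end{proof}

\begin{lem}\label{lem-inverse}
There are a finite-dimensional space $\mc K$ of smooth symmetric $2$-tensors and a classical pseudodifferential operator $G$ of order $-1$, taking smooth symmetric $2$-tensors into $\mc A$, such that $LG=1-\Pi$. Here $\Pi$ is the $L^2$-projection onto $\mc K$.
\end{lem}

\begin{proof}
For $A$ as in \eqref{eq-class},
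\[
L(A)_{ab}=\nabla_cB^c_{ab}-\tfrac{n-1}2\nabla_a\nabla_b\varphi+h_{ab}\nabla^c\nabla_c\psi-\nabla_a\nabla_b\psi .
\]
Let $\Lambda=(1+\nabla^*\nabla)^{-1/2}$ on functions, and let $F(B,\varphi,\psi)$ be the tensor \eqref{eq-class} formed from $(B,\Lambda\varphi,\Lambda\psi)$. Then $F$ has order $0$ and $\mc L=LF$ has order $1$. We claim that the principal symbol of $\mc L$ is onto.

At a unit covector $\xi$, the two functions contribute the span of $\xi\odot\xi$ and $h$. If $\sigma$ is symmetric and trace-free and $\sigma_{ab}\beta^b=0$, then
\[
B^c_{ab}=2\beta^c\sigma_{ab}-\beta_a\sigma_b{}^c-\beta_b\sigma_a{}^c
\]
lies in $\mc H$. Taking $\beta=\xi$ gives $\xi_cB^c_{ab}=2\sigma_{ab}$, which yields every trace-free form on $\xi^\perp$. For $\beta\perp\xi$, choose a unit covector $\kappa$ orthogonal to $\xi$ and $\beta$; this is possible as $n\geq3$. With $\sigma=\xi\odot\xi-\kappa\odot\kappa$ we get $\xi_cB^c_{ab}=-\beta_a\xi_b-\beta_b\xi_a$. Together these tensors span $S^2T^*M$, which proves the claim.

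Thus $\mc L\mc L^*$ is elliptic and self-adjoint. Let $\mc K$ be its kernel and $\mc G$ its Green operator. Then $G=F\mc L^*\mc G$ has the required properties.
\end{proof}

The operator $G$ is bounded from $L^{2n}$ to $W^{1,2n}$. It is therefore compact from $L^{2n}$ to the H\"older space $C^{1/4}$.

\subsection{Approximate solutions}
Let $\mc B\subset\mc K$ be a small closed ball about $0$. Consider families of smooth tensors which depend on $\lambda\geq1$ and, continuously, on $c\in\mc B$. We call such a family \emph{weakly null} if it is uniformly bounded in $C^0$ and tends weakly to zero in $L^{2n}$ along every sequence $(\lambda_i,c_i)$ with $\lambda_i\to\infty$.

\begin{lem}\label{lem-osc}
If $\mc B$ is small enough, there is a weakly null family $A_{\lambda,c}$ of sections of $\mc H$ such that $E_{\lambda,c}=\Ric(\nabla+A_{\lambda,c})-c$ is weakly null.
\end{lem}

\begin{proof}
We first use Nash's decomposition \cite{nash}. A positive definite quadratic form is a sum of $n(n+1)/2$ squares of linear forms which make up a basis of the space of quadratic forms. Nearby forms have positive coefficients in this basis. Apply this to $-\Ric(h)$ in small charts, and use a partition of unity consisting of squares. For $\mc B$ small we obtain a finite sum
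\begin{equation}\label{eq-nash}
c-\Ric(h)=\sum_{j\geq1}a_j^2\,\dd u_j\odot\dd u_j .
\end{equation}
Here $u_j$ is a function without critical points on a chart $U_j$, and it does not depend on $c$. The function $a_j$ has a fixed compact support in $U_j$ and depends smoothly on $c$.

On $U_j$ choose two orthonormal vector fields orthogonal to $\grad u_j$, and let $J_j$ be the infinitesimal rotation of their plane. So $J_j$ is skew, $\dd u_j\circ J_j=0$ and $\tr J_j^2=-2$. The tensor
\[
B_j(v,w)=\dd u_j(v)\,J_jw+\dd u_j(w)\,J_jv
\]
lies in $\mc H$ and satisfies
\begin{equation}\label{eq-wave}
\dd u_j\circ B_j=0,\qquad\mc Q(B_j,B_j)=2\,\dd u_j\odot\dd u_j .
\end{equation}
Set
\[
A_{\lambda,c}=\sum_ja_j\cos(\lambda^ju_j)\,B_j .
\]
This family is weakly null, by integration by parts against smooth test tensors. By the first identity in \eqref{eq-wave}, the derivative of the phase does not contribute to $L(A_{\lambda,c})$. Thus $L(A_{\lambda,c})=\sum_j\cos(\lambda^ju_j)L(a_jB_j)$, which is weakly null too.

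The mixed terms of $\mc Q(A_{\lambda,c},A_{\lambda,c})$ have phases $\lambda^j(u_j\pm\lambda^{i-j}u_i)$ with $i<j$. The expressions in brackets converge smoothly to $u_j$, so these terms are weakly null. By $2\cos^2t=1+\cos2t$ and the second identity in \eqref{eq-wave}, the diagonal terms add up to \eqref{eq-nash} plus a weakly null family. Now use \eqref{eq-affine}.
\end{proof}

\subsection{Exact solutions}

\begin{prop}\label{prop-conn}
There is $A\in\mc A$ with $\Ric(\nabla+A)=0$.
\end{prop}

\begin{proof}
For $Z\in C^{1/4}(S^2T^*M\otimes TM)$, put
\[
\mc R_{\lambda,c}(Z)=E_{\lambda,c}+2\mc Q(A_{\lambda,c},Z)+\mc Q(Z,Z).
\]
We first solve
\begin{equation}\label{eq-fixed}
Z=-G\mc R_{\lambda,c}(Z).
\end{equation}
Since $G:L^{2n}\to C^{1/4}$ is compact, $GE_{\lambda,c}\to0$ in $C^{1/4}$ as $\lambda\to\infty$, uniformly in $c$.

The operator norm of $Z\mapsto G\mc Q(A_{\lambda,c},Z)$ on $C^{1/4}$ also tends to zero uniformly in $c$. To see this, take any sequence $(\lambda_i,c_i,Z_i)$ with $\lambda_i\to\infty$ and $\|Z_i\|_{C^{1/4}}\leq1$. Along a subsequence $Z_i$ converges uniformly. Then $\mc Q(A_{\lambda_i,c_i},Z_i)$ tends weakly to zero in $L^{2n}$, and its image under $G$ tends to zero in norm.

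Finally, $G\mc Q$ is a bounded bilinear map on $C^{1/4}$, independent of $\lambda$ and $c$. So for large $\lambda$ the right-hand side of \eqref{eq-fixed} is a uniform contraction of a fixed small ball. Its fixed point $Z_{\lambda,c}$ is continuous in $c$, and it tends to zero in $C^{1/4}$, uniformly in $c$. The operator $G$ gains one derivative in H\"older spaces. Hence \eqref{eq-fixed} shows by induction that $Z_{\lambda,c}$ is smooth, and then that it lies in $\mc A$.

By \eqref{eq-affine} and Lemma~\ref{lem-inverse},
\[
\Ric(\nabla+A_{\lambda,c}+Z_{\lambda,c})=c+\Pi\mc R_{\lambda,c}(Z_{\lambda,c}).
\]
The family $\mc R_{\lambda,c}(Z_{\lambda,c})$ is weakly null and $\Pi$ has finite rank. So for large $\lambda$ the continuous map $c\mapsto-\Pi\mc R_{\lambda,c}(Z_{\lambda,c})$ takes $\mc B$ into itself. By Brouwer's theorem it has a fixed point, and for this $c$ the Ricci tensor vanishes.
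\end{proof}

Together with Lemma~\ref{lem-class}, this proves part (a) of Theorem~\ref{thm-conn}.

For part (b), the metric \eqref{eq-pw} of this connection is Ricci-flat by \cite{pw}, see also \cite[Theorem 2(a)]{hsstz}. If $\xi_A$ and $v^A$ are the momenta dual to $x^A$ and $p_A$, its geodesic Hamiltonian is $v^A\xi_A+\Gamma^C_{AB}\,p_C\,v^Av^B$. So $(x,v)$ follows the geodesic flow of the connection, and $(p,\xi)$ solves a linear system along that trajectory. Hence the metric is complete.

\section{Special cases and further remarks}

\subsection{Parallelizable bases}
Let $N$ be closed and parallelizable, of dimension $d$. Then we can start from $V=\ft_0=\rr^d$ and $S=0$, and $N$ immerses in $\rr^{d+1}$ by \cite{hirsch}. Propositions~\ref{prop-complete}, \ref{prop-pullback} and~\ref{prop-cancel} give a complete Ricci-flat metric, with $V$ parallel, on every principal $T^k$-bundle over $N$ with $k\geq3d+3$. For example, the product of any closed orientable $3$-manifold with $T^{12}$ carries such a metric of signature $(7,8)$.

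\subsection{Simply connected stabilization}
The torus factor in Theorem~\ref{thm-main} can be replaced by a simply connected one. Given $n$, let $F$ be one of the manifolds $P_j$ from the proof of Theorem~\ref{thm-group}, with $\Gamma$ trivial and $k=15(n+4)$. For every closed $n$-manifold $M$, the product $M\times F$ is a principal $T^k$-bundle over an $(n+4)$-manifold. It therefore carries a complete Ricci-flat metric of split signature with generic holonomy.

\subsection{Limits of the method}
A metric given by data (i)--(iv) cannot be Einstein with non-zero constant. Indeed, \eqref{eq-vert} gives
\[
2\sum_a\Ric(e_a,v^a)=\sum_{a,b}g([e_a,v^b],[e_b,v^a])=-2\tr_S\Ric ,
\]
so $\Ric=\lambda g$ implies $\lambda(d+\operatorname{rank}S)=0$. This extends the corresponding remark on Patterson--Walker metrics in \cite{hsstz}.

We do not claim that the bounds $8n$ and $20$ are optimal. The theorems say nothing about Riemannian or Lorentzian signature, and they do not decide which closed manifolds without a large torus action carry a Ricci-flat metric.

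\begin{thebibliography}{99}

\bibitem{akm} B. Ammann, K. Kr\"oncke and O. M\"uller, \emph{Construction of initial data sets for Lorentzian manifolds with lightlike parallel spinors}, Comm. Math. Phys. \textbf{387} (2021), 77--109.

\bibitem{besse} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{burnett} G. A. Burnett, \emph{The high-frequency limit in general relativity}, J. Math. Phys. \textbf{30} (1989), 90--96.

\bibitem{cg} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem{cr} D. Conti and F. A. Rossi, \emph{Ricci-flat and Einstein pseudoriemannian nilmanifolds}, Complex Manifolds \textbf{6} (2019), 170--193.

\bibitem{deturck} D. M. DeTurck, \emph{Existence of metrics with prescribed Ricci curvature: local theory}, Invent. Math. \textbf{65} (1981), 179--207.

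\bibitem{gy} L. Z. Gao and S.-T. Yau, \emph{The existence of negatively Ricci curved metrics on three manifolds}, Invent. Math. \textbf{85} (1986), 637--652.

\bibitem{gasqui} J. Gasqui, \emph{Connexions \`a courbure de Ricci donn\'ee}, Math. Z. \textbf{168} (1979), 167--179.

\bibitem{hsstz} M. Hammerl, K. Sagerschnig, J. \v{S}ilhan, A. Taghavi-Chabert and V. \v{Z}\'adn\'ik, \emph{Conformal Patterson--Walker metrics}, Asian J. Math. \textbf{23} (2019), 703--734; arXiv:1604.08471.

\bibitem{hirsch} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. \textbf{93} (1959), 242--276.

\bibitem{ls} T. Leistner and D. Schliebner, \emph{Completeness of compact Lorentzian manifolds with abelian holonomy}, Math. Ann. \textbf{364} (2016), 1469--1503.

\bibitem{lohkamp} J. Lohkamp, \emph{Metrics of negative Ricci curvature}, Ann. of Math. (2) \textbf{140} (1994), 655--683.

\bibitem{milnor} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

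\bibitem{nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{pw} E. M. Patterson and A. G. Walker, \emph{Riemann extensions}, Quart. J. Math. Oxford Ser. (2) \textbf{3} (1952), 19--28.

\bibitem{petean} J. Petean, \emph{Indefinite K\"ahler--Einstein metrics on compact complex surfaces}, Comm. Math. Phys. \textbf{189} (1997), 227--235.

\end{thebibliography}

\end{document}
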